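\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\wPol}{wPol}
\DeclareMathOperator{\Feas}{Feas}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\wClone}{wClone}
\DeclareMathOperator{\Imp}{Imp}
\DeclareMathOperator{\wRelClone}{wRelClone}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\avg}{avg}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rr}{\overline{\mathbb{R}}}
\newcommand{\ops}{\mathcal{O}}
\newcommand{\wrel}{\mathbf{\Phi}}
\newcommand{\wops}{\mathbf{W}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
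\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\Large A Galois Connection for Weighted (Relational) Clones\\ on Infinite Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fulla and \v{Z}ivn\'y proved that weighted clones and weighted relational
clones on a \emph{finite} domain are the closed sets of a Galois connection. We
prove both halves of their theorem on every \emph{countable} domain, with no
symmetry assumption, under a growth bound on negative weights that every
countable language satisfies. Neither hypothesis can be dropped. If gadgets may
have infinitely many variables, however, the connection holds for every domain
and every language. For languages with an oligomorphic automorphism group, it
follows that fractional polymorphisms characterise the limits of expressible
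relations. A single binary weighted relation shows that the limits are needed and
that finitely supported fractional polymorphisms do not suffice, which settles
two questions of Bodirsky, Semani\v{s}inov\'a, and Lutz.
\end{abstract}

\section{Introduction}

In a valued constraint satisfaction problem (VCSP) one minimises a sum of cost
functions, called \emph{weighted relations}, taken from a fixed \emph{language}.
On finite domains every such problem is either tractable or
NP-hard~\cite{KO,KKR,Bulatov,Zhuk}. The algebra behind this classification starts
from a Galois connection: the weighted relations that a language can simulate
are those improved by its \emph{weighted polymorphisms}. Cohen et
al.~\cite{CCCJZ} proved this for finite languages, together with the dual
statement for finite sets of weightings. Fulla and \v{Z}ivn\'y~\cite{FZ} removed
both finiteness assumptions by passing to real weights and topologically closed
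clones. The domain is finite in both papers.

Many optimisation problems, such as minimum feedback arc set, require an
infinite domain. For unweighted relations, the Galois connection
of~\cite{BKKR,Geiger} has long been available in that setting. On a countable
domain one adds infinite intersections and directed unions to primitive positive
definitions, and on an arbitrary domain one allows infinitely many quantified
variables~\cite{Geiger,Szabo,Poschel}. Neither is needed if the automorphism
group is oligomorphic~\cite{BN}.

Less is known in the weighted case. The closest result is due to Schneider and
Viola~\cite{SV}. For \emph{finite-valued} languages on an arbitrary domain, they
identify the functions improved by all finitely supported weighted polymorphisms
with a \emph{local expressive power}. This is defined by inequalities indexed by
finite sets of operations, rather than by constructions on weighted relations,
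and it concerns the relational half of the connection. Bodirsky,
Semani\v{s}inov\'a, and Lutz~\cite{BSL} developed the theory of VCSPs with an
oligomorphic automorphism group, in which fractional polymorphisms are Borel
probability measures. They asked whether fractional polymorphisms characterise
pp-expressibility, and whether finitely supported ones improve the same weighted
relations as arbitrary ones. The classification of temporal VCSPs~\cite{BBS}
records the first question as open and works around it.

\subsection*{Contributions}

Our main result (Theorem~\ref{thm:main}) extends both halves of the theorem
of~\cite{FZ} to all countable domains. Weightings become measures, and the
topological closure and the operator $\Opt$ merge into one rule, closure under
pointwise limits. Weighted relations may take the value $\infty$, and may be
unbounded above and below. We only ask that their negative parts be controlled by
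a common function, which is automatic for countable languages. On a finite domain
we recover the theorem of~\cite{FZ}.

We then ask whether the two remaining hypotheses can be removed. With weighted
relations of finite arity, neither can (Theorem~\ref{thm:counter}). With
auxiliary relations of infinite arity, both can (Theorem~\ref{thm:all}).

For oligomorphic languages we determine the weighted relations improved by all
fractional polymorphisms (Corollary~\ref{cor:oligo}), and we answer both
questions above in the negative, already for a language with one member.

As in~\cite{CCCJZ,FZ}, the proofs rest on convex duality, but two obstacles
appear. First, mass can escape to infinity, so duality need not produce a
measure. We prevent this with the Krein--\v{S}mulian theorem, used as in
Delbaen's representation of coherent risk measures~\cite{Delbaen}, and with a
Mittag-Leffler argument~\cite{Bourbaki} in place of the pointwise extension of
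partial polymorphisms used for unweighted relations. Second, finitely many inputs
no longer determine an operation, so a weighting that looks proper on these
inputs need not be proper. Lemma~\ref{lem:lift} repairs such weightings.

\section{Background}

\subsection{Valued CSPs}

The \emph{domain} $D$ is a set with at least two elements, and
$\rr=\R\cup\{\infty\}$ carries the order topology. A \emph{weighted relation} of
arity $m\ge1$ is a map $\gamma:D^m\to\rr$, and a \emph{language} is a set of
weighted relations. We write $\Feas(\gamma)$ for the set of tuples where $\gamma$
is finite and $\Opt(\gamma)$ for the set of feasible tuples where it is minimal.
A subset of $D^m$ is identified with the function that is $0$ on it and $\infty$
elsewhere. In particular, $\phi_=$ is binary equality and $\phi_\emptyset$ is the
empty unary relation.

An instance $I$ of $\VCSP(\Gamma)$ is a finite sum of members of $\Gamma$ applied
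to variables, and $\opt(I)$ is its infimum. A weighted relation is
\emph{expressible} over $\Gamma$ if it arises from an instance over
$\Gamma\cup\{\phi_=,\phi_\emptyset\}$, called a \emph{gadget}, by taking the
infimum over some of the variables.

The group $\Aut(\Gamma)$ consists of the permutations of $D$ that preserve the
values of all members of $\Gamma$. We call $\Gamma$ \emph{oligomorphic} if $D$ is
countable and this group has finitely many orbits on each $D^m$.

\subsection{Weighted relational clones}

We use four \emph{basic constructions}.
\begin{itemize}
\item \emph{Addition} forms $\gamma(\tup x)=\gamma_1(\tup y)+\gamma_2(\tup z)$,
where $\tup y,\tup z$ are lists of variables from $\tup x$.
\item \emph{Scaling} forms $c\gamma$ for a real $c\ge0$. Here
$0\cdot\infty=\infty$, so that $0\gamma=\Feas(\gamma)$.
\item \emph{Shifting} forms $\gamma+c$ for a real $c$.
\item \emph{Minimisation} forms $\gamma'(\tup x)=\inf_{\tup y}\gamma(\tup x,\tup y)$,
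provided that this is never $-\infty$.
\end{itemize}
A set that is closed under the basic constructions is always understood to
contain $\phi_=$ and $\phi_\emptyset$. It is then also closed under permuting and
identifying variables and under adding dummy variables.

Let $\langle\Gamma\rangle$ be the closure of $\Gamma$ under the basic
constructions and $\Opt$. With rational constants, this is the set of
\emph{pp-expressible} relations of~\cite{BSL}. For finite $D$, a \emph{weighted
relational clone} in the sense of~\cite{FZ} is a set
$\Gamma=\langle\Gamma\rangle$ in which, for each $F\subseteq D^m$, the members
with feasibility relation $F$ form a closed subset of $\R^F$.

\subsection{Weighted clones}

Let $\ops^{(k)}=D^{D^k}$ be the set of $k$-ary operations, with projections
$e_1,\dots,e_k$. We view $X=(\tup x_1,\dots,\tup x_k)\in(D^m)^k$ as a matrix with
$k$ columns and $m$ rows, and $f(X)\in D^m$ is obtained by applying $f$ to each
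row. We write $\avg_X\gamma=\frac1k\sum_i\gamma(\tup x_i)$. The
\emph{superposition} $f[g_1,\dots,g_k]$ is the operation
$\tup x\mapsto f(g_1(\tup x),\dots,g_k(\tup x))$. An operation is identified with
its point mass.

\begin{definition}\label{def:weighting}
A $k$-ary \emph{weighting} is a signed measure
$\omega=\omega^+-\sum_{i=1}^k\lambda_ie_i$ on $\ops^{(k)}$, where
$\lambda_i\ge0$ and $\omega^+$ is a measure of total mass $\sum_i\lambda_i$. The
underlying $\sigma$-algebra must contain all sets $\{f\mid f(\tup x)=d\}$. The
weighting \emph{improves} $\gamma$, or is a \emph{weighted polymorphism} of
$\gamma$, if for all $X\in\Feas(\gamma)^k$ the following integral exists and
\begin{equation}\label{eq:improve}
\int\gamma(f(X))\,d\omega^+(f)\ \le\ \sum_{i=1}^k\lambda_i\gamma(\tup x_i)\,.
\end{equation}
A probability measure $\sigma$ is a \emph{fractional polymorphism} of $\Gamma$ if
$\sigma-\frac1k\sum_ie_i$ improves all members of $\Gamma$.
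\end{definition}

For countable $D$, the space $\ops^{(k)}$ with the product topology is Polish,
and we use its Borel $\sigma$-algebra. We let $\supp(\omega)$ consist of the
projections and the topological support of $\omega^+$. For a set $\Omega$ of
weightings, $\supp(\Omega)$ consists of all projections and all members of the
sets $\supp(\omega)$, $\omega\in\Omega$.

The superposition $\omega[g_1,\dots,g_k]$ is the image of $\omega$ under
$f\mapsto f[g_1,\dots,g_k]$. It is \emph{proper} if it is a weighting, that is,
non-negative outside the projections. For finite $D$, a \emph{weighted clone} in
the sense of~\cite{FZ} is a non-empty, topologically closed set $\Omega$ of
weightings that is closed under addition, non-negative scaling, and proper
superposition with operations from $\supp(\Omega)$.

As usual, $\wPol(\Gamma)$ is the set of weightings that improve all of $\Gamma$,
$\Imp(\Omega)$ is the set of weighted relations improved by all of $\Omega$, and
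$\wRelClone$ and $\wClone$ denote generated clones.

\begin{theorem}[\cite{FZ}]\label{thm:FZ}
If $D$ is finite, then $\Imp(\wPol(\Gamma))=\wRelClone(\Gamma)$ for all $\Gamma$,
and $\wPol(\Imp(\Omega))=\wClone(\Omega)$ for all $\Omega$.
\end{theorem}

\section{Results}\label{sec:results}

Let $D$ be countable. A \emph{gauge} is a function $h:D\to[1,\infty)$, extended
to tuples by taking the maximum over the entries. We let $\ell^1_h(D^m)$ and
$\ell^\infty_h(D^m)$ be the Banach spaces of real functions with the norms
$\sum_{\tup y}|a(\tup y)|h(\tup y)$ and
$\sup_{\tup y}|\varphi(\tup y)|/h(\tup y)$. The second is the dual of the first
under $\inn a\varphi=\sum_{\tup y}a(\tup y)\varphi(\tup y)$. For a signed measure
$\omega$ on $\ops^{(k)}$ and $X\in(D^m)^k$, the \emph{marginal} $\omega_X$ is
given by $\omega_X(\tup y)=\omega(\{f\mid f(X)=\tup y\})$.

Let $\wrel_h$ be the set of weighted relations $\gamma$ with $\gamma\ge-Ch$ for
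some constant $C$. Let $\wops_h$ be the set of weightings whose marginals all lie
in $\ell^1_h$. We give the $k$-ary members of $\wops_h$ the coarsest topology in
which the maps $\omega\mapsto\inn{\omega_X}{\varphi}$, $\varphi\in\ell^\infty_h$,
are continuous. The most important case is $h\equiv1$: then $\wrel_h$ consists of
the weighted relations that are bounded below, and $\wops_h$ of all weightings.

\begin{definition}\label{def:wrelclone}
A set $\Gamma\subseteq\wrel_h$ is a \emph{weighted relational clone} if
\begin{enumerate}
\item it is closed under the basic constructions whenever their result lies in
$\wrel_h$, and
\item if $\gamma_n\in\Gamma$ converge pointwise in $\rr$ to $\gamma$, and
$\gamma_n\ge-Ch$ with $C$ independent of $n$, then $\gamma\in\Gamma$.
\end{enumerate}
\end{definition}

A \emph{random operation from} a set $S$ of operations is a probability measure
concentrated on a compact subset of $S\cap\ops^{(\ell)}$, for some $\ell$. For a
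$k$-ary $\omega$ and $\ell$-ary random operations $\sigma_1,\dots,\sigma_k$, the
superposition $\omega[\sigma_1,\dots,\sigma_k]$ is the image of
$\omega\otimes\sigma_1\otimes\dots\otimes\sigma_k$ under
$(f,g_1,\dots,g_k)\mapsto f[g_1,\dots,g_k]$.

\begin{definition}\label{def:wclone}
A non-empty set $\Omega\subseteq\wops_h$ is a \emph{weighted clone} if it is
topologically closed and is closed under non-negative scaling, addition of
weightings of equal arity, and proper superposition with random operations from
$\supp(\Omega)$.
\end{definition}

We write $\wRelClone_h$ and $\wClone_h$ for the generated clones, and $\Imp_h$ and
$\wPol_h$ for the operators restricted to $\wrel_h$ and $\wops_h$.

\begin{theorem}[Main]\label{thm:main}
Let $D$ be countable and let $h$ be any gauge.
\begin{enumerate}
\item For every $\Gamma\subseteq\wrel_h$, we have
$\Imp_h(\wPol_h(\Gamma))=\wRelClone_h(\Gamma)$. Moreover, the fractional
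polymorphisms of $\Gamma$ with marginals in $\ell^1_h$ suffice to determine this set.
\item For every $\Omega\subseteq\wops_h$, we have
$\wPol_h(\Imp_h(\Omega))=\wClone_h(\Omega)$.
\end{enumerate}
\end{theorem}

For finite $D$ the gauge is immaterial and Theorem~\ref{thm:main} is
Theorem~\ref{thm:FZ}; see Section~\ref{sub:cons}. The theorem applies to every
countable language $\{\gamma_1,\gamma_2,\dots\}$ on $D=\{d_1,d_2,\dots\}$.
Indeed, choose $h(d_n)\ge1$ so that $\gamma_1,\dots,\gamma_n$ are at least
$-h(d_n)$ on all tuples over $\{d_1,\dots,d_n\}$. Then each $\gamma_j\ge-h$ holds
with finitely many exceptions, so $\gamma_j\in\wrel_h$.

\begin{corollary}\label{cor:oligo}
Let $\Gamma$ be oligomorphic. A weighted relation is improved by all fractional
polymorphisms of $\Gamma$ if and only if it is the pointwise limit of a sequence
$a_n\delta_n+b_n$, where $\delta_n$ is expressible over $\Gamma$ and $a_n>0$ and
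$b_n$ are rational.
\end{corollary}

The next theorem shows that these statements cannot be strengthened in four
natural ways. Let $\Cl(\Gamma)$ be the closure of $\Gamma$ under the basic
constructions and under all $\rr$-valued pointwise limits of nets, with no lower
bound imposed. In parts (1) and (2), $\wPol$ ranges over all weightings of
Definition~\ref{def:weighting}. Restricting the weightings would only enlarge
$\Imp(\wPol(\Gamma))$.

\begin{theorem}\label{thm:counter}\hfill
\begin{enumerate}
\item On every uncountable $D$ there is a language $\Gamma$, consisting of one
unweighted relation, with $\Imp(\wPol(\Gamma))\not\subseteq\Cl(\Gamma)$.
\item On a countable $D$ there is a language $\Gamma$ with
$\Imp(\wPol(\Gamma))\not\subseteq\Cl(\Gamma)$.
\item There is an oligomorphic language $\{\gamma\}$, with $\gamma$ binary and
taking values in $\{-1,0,1,\infty\}$, and a $\{0,1\}$-valued unary
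$\rho_0\notin\langle\gamma\rangle$ that is improved by all weighted polymorphisms
of $\gamma$.
\item For the same $\gamma$, some $\{0,1\}$-valued unary $\rho_1$ is improved by
all countably supported weighted polymorphisms of $\gamma$, but not by all its
fractional polymorphisms.
\end{enumerate}
\end{theorem}

Finally, let $D$ be arbitrary. Allow weighted relations $D^V\to\rr$, where $V$ is
a non-empty set of at most $\max(|D|,\aleph_0)$ variables, and allow minimisation
over infinitely many variables. Let $\Cl^\infty(\Gamma)$ be defined like
$\Cl(\Gamma)$ in this larger class, and let $\wRelClone^\infty(\Gamma)$ be the set
of its members of finite arity. Let $\wops_\fin$ be the set of finitely supported
weightings, with the coarsest topology that makes
$\omega\mapsto\inn{\omega_X}{\varphi}$ continuous for all $X$ and all
$\varphi:D^m\to\R$. Within $\wops_\fin$, we define $\wPol_\fin$ and
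$\wClone_\fin$ exactly as on finite domains. The operator $\Imp$ still refers to
weighted relations of finite arity.

\begin{theorem}\label{thm:all}
Let $D$ be any domain.
\begin{enumerate}
\item For every language $\Gamma$, we have
$\Imp(\wPol_\fin(\Gamma))=\wRelClone^\infty(\Gamma)$.
\item For every $\Omega\subseteq\wops_\fin$, we have
$\wPol_\fin(\Imp(\Omega))=\wClone_\fin(\Omega)$.
\end{enumerate}
\end{theorem}

Part (1) extends the result of~\cite{SV} to languages with infinite costs, and it
describes the Galois closure by constructions on weighted relations.

\section{Proof of Theorem~\ref{thm:counter}}

We treat the four parts in four lemmas. In the first two, we write
$\hat f(d)=f(d,\dots,d)$ and apply~\eqref{eq:improve} to matrices whose columns
are all equal.

\begin{lemma}
Part (1) of Theorem~\ref{thm:counter} holds.
\end{lemma}

\begin{proof}
Partition $D$ into $\{a,b\}$, an uncountable set $A$, and a countably infinite
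set $B$. Let $\Gamma=\{R\}$, where
\[
R=\{(a,x,y)\mid x,y\in A,\ x\ne y\}\cup\{(b,x,y)\mid x,y\in B,\ x\ne y\}\,.
\]
Suppose that $\omega$ improves $R$. For distinct $x,y\in A$ we have
$(\hat f(a),\hat f(x),\hat f(y))\in R$ for $\omega^+$-almost all $f$. Assume that
$E=\{f\mid\hat f(a)=b\}$ has positive measure. Then for each $x\in A$ there is
$d\in B$ such that $E\cap\{f\mid\hat f(x)=d\}$ has positive measure. Uncountably
many $x$ share the same $d$, and their sets have pairwise null intersections.
This is impossible for a finite measure. Hence $\hat f(a)=a$ almost everywhere,
and $\omega$ improves $\{a\}$.

Call two tuples \emph{mirror images} if they satisfy the same equalities between
entries and each pair of corresponding entries lies in
$\{(a,b),(b,a)\}\cup(A\times B)\cup(B\times A)$. As $A$ and $B$ are infinite, any
finite extension of one tuple is mirrored by an extension of the other. So the
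weighted relations that agree on mirror images are closed under minimisation.
They are clearly closed under the other basic constructions and limits. They
include $R$ but not $\{a\}$, so $\{a\}\notin\Cl(\Gamma)$.
\end{proof}

\begin{lemma}
Part (2) of Theorem~\ref{thm:counter} holds.
\end{lemma}

\begin{proof}
Let $D=\Z\cup\{a_0,a_1,\dots\}$. The language $\Gamma$ consists of a unary
$\gamma_p$ for each odd function $p:\Z\to\R$ and a binary $\delta_j$ for each
$j\ge1$. Their finite values are
\[
\gamma_p(a_0)=0,\qquad\gamma_p(z)=p(z),\qquad
\delta_j(a_0,a_j)=0,\qquad\delta_j(z,y)=1-y\cdot\mathbf 1_{|z|\ge j}
\qquad(z,y\in\Z).
\]
Let $\omega$ improve $\Gamma$. Then $\hat f(a_0)\in\Z\cup\{a_0\}$ almost
everywhere. Only finitely many integers occur as $\hat f(a_0)$ with positive
measure, since otherwise the positive part of $\gamma_p(\hat f(a_0))$ would have
infinite integral for a suitable $p$. Choose $j$ larger than their absolute
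values. Almost everywhere, $\delta_j(\hat f(a_0),\hat f(a_j))$ is finite, and so
equals $0$ if $\hat f(a_0)=a_0$ and $1$ otherwise. Its integral is at most $0$.
Hence $\omega$ improves $\{a_0\}$.

Call a random integer vector $Y=(Y_0,\dots,Y_J)$ with finite range \emph{good} if
$Y_0$ and $-Y_0$ have the same distribution and
$\E[Y_j\mathbf 1_{|Y_0|\ge j}]\ge1$ for $1\le j\le J$. For a tuple $\tup x$ over
$\Z\cup\{a_0,\dots,a_J\}$, let $\tup x^Y$ be the result of replacing each $a_j$ by
$Y_j$. Let $\Delta$ be the set of all $\delta$ with
$\E\,\delta(\tup x^Y)\le\delta(\tup x)$ for all $J$ and all such $Y$ and
$\tup x$. It contains $\Gamma$, $\phi_=$, and $\phi_\emptyset$, and is closed
under addition, scaling, shifting, and limits. It does not contain $\{a_0\}$, as
$J=0$ and $Y_0=0$ show. It remains to check minimisation.

Let $\delta\in\Delta$ and $\delta'(\tup x)=\inf_{\tup u}\delta(\tup x,\tup u)$.
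Fix $Y$ and $\tup x$ as above and any $\tup u$. Choose $J'>J$ at least as large as
every index of an $a_j$ in $\tup u$. Let $W=(\pm J',1,\dots,1)$ have length $J+1$
and a uniformly random sign. Define $Y'$, of length $J'+1$, to be
$(Y,0,\dots,0)$ with probability $1-1/N$ and $(W,N,\dots,N)$ with probability
$1/N$. Then $Y'$ is good for every $N\ge2$, so
\[
\delta(\tup x,\tup u)\ \ge\ \E\,\delta'(\tup x^{Y'})
=\Big(1-\frac1N\Big)\E\,\delta'(\tup x^Y)+\frac1N\,\E\,\delta'(\tup x^W)\,.
\]
The last expectation does not depend on $N$ and is not $-\infty$. Letting
$N\to\infty$ and then taking the infimum over $\tup u$ gives $\delta'\in\Delta$.
\end{proof}

For the remaining parts, let $D=A\cup\{b,c\}$ with $A=\N\times\{-1,1\}$, where
$\N=\{1,2,\dots\}$. Let $s(x)$ be the second coordinate of $x\in A$, and
enumerate $A$ as $a_1,a_2,\dots$. The finite values of $\gamma$ are
\[
\gamma(x,y)=s(x)s(y)\quad(x,y\in A,\ x\ne y),\qquad\gamma(b,b)=0,\qquad
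\gamma(c,c)=1\,.
\]
Every permutation of $A$ that preserves $s$ gives an automorphism, so
$\{\gamma\}$ is oligomorphic. Each feasible pair lies within one of the
\emph{blocks} $A$, $\{b\}$, $\{c\}$. Let $\rho_t$ take the value $t$ on $A$, the
value $0$ at $b$, and the value $1$ at $c$.

For $r\in\{-1,1\}^\N$ define binary operations by $f_r(a_i,b)=(i,r_i)$ and
$g(a_i,b)=c$. On all other inputs, $f_r$ and $g$ return their second argument.
Thus, on $X\in\Feas(\gamma)^2$, they act as $e_2$ unless
$X=((a_i,a_j),(b,b))$ with $i\ne j$. In that case $\gamma(f_r(X))=r_ir_j$ and
$\gamma(g(X))=1$.

\begin{lemma}
Every weighted polymorphism of $\gamma$ improves $\rho_0$, but
$\rho_0\notin\langle\gamma\rangle$.
\end{lemma}

\begin{proof}
Let $n$ be even and $\varepsilon_n=1/(n-1)$. For signs $s_1,\dots,s_n$ we have
$2\sum_{i<j}s_is_j=(\sum_is_i)^2-n$. Therefore
\[
\min_{x_2,\dots,x_n}\binom n2^{-1}\sum_{i<j}\gamma(x_i,x_j)
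=\rho_{-\varepsilon_n}(x_1)\,.
\]
These functions converge uniformly to $\rho_0$, so the first claim follows from
Lemma~\ref{lem:imp} below, with $h\equiv1$.

Let $\sigma_n$ be the distribution of $f_r$ when $(r_1,\dots,r_n)$ is uniform
among the sign vectors with sum $0$ and $r_i=1$ for $i>n$. Then
$\E\,r_ir_j=-\varepsilon_n$ for distinct $i,j\le n$. Put
\[
\omega_n=\sigma_n+\varepsilon_ng-(1+\varepsilon_n)e_2\,.
\]
Let $\Delta$ be the set of $\Aut(\gamma)$-invariant weighted relations $\delta$
with the following property: for each $X\in\Feas(\delta)^2$,
inequality~\eqref{eq:improve} holds for $\omega_n$, $\delta$, and $X$ when $n$ is
large enough. The values computed above show that $\gamma\in\Delta$. On the other
hand, for $\rho_0$ and $X=(a_1,b)$ the inequality reads $\varepsilon_n\le0$, so
$\rho_0\notin\Delta$.

Clearly $\Delta$ contains $\phi_=$ and $\phi_\emptyset$ and is closed under
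addition, scaling, and shifting. Its members take finitely many values, so
infima are attained. Extending the two columns of $X$ by minimisers shows that
$\Delta$ is closed under minimisation. If both columns of $X$ lie in
$\Opt(\delta)$, then~\eqref{eq:improve} forces $f(X)\in\Opt(\delta)$ for every $f$
of positive weight. So $\Delta$ is closed under $\Opt$, and
$\langle\gamma\rangle\subseteq\Delta$.
\end{proof}

\begin{lemma}
Every countably supported weighted polymorphism of $\gamma$ improves $\rho_1$,
but some fractional polymorphism of $\gamma$ does not.
\end{lemma}

\begin{proof}
Let $\sigma$ be the distribution of $f_r$ for independent uniform signs $r_i$.
Then $\sigma-e_2$ improves $\gamma$, but it fails to improve $\rho_1$ at
$(a_1,b)$. The corresponding fractional polymorphism is $\frac12(\sigma+e_1)$.

Now let $\omega=\sum_{f\in S}\omega(f)f$ improve $\gamma$, where $S$ is countable
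and all $\omega(f)\ne0$. Every $f\in S$ preserves $\Feas(\gamma)$. Given
$\tup x\in D^k$, choose tuples $\tup x^0=\tup x,\tup x^1,\tup x^2,\dots$ as
follows. In a coordinate where $\tup x$ has $b$ or $c$, they all agree with
$\tup x$. In any other coordinate they have pairwise distinct entries from $A$ of
the same sign. For $n\ne n'$, the matrix with rows $\tup x^n,\tup x^{n'}$ has
feasible columns. Hence $f(\tup x^n)$ and $f(\tup x^{n'})$ form a feasible pair
in the block of $f(\tup x)$, and
\[
\sum_{f\in S}\omega(f)\,\gamma(f(\tup x^n),f(\tup x^{n'}))\le0\,.
\]
By diagonalisation, pass to a subsequence along which $s(f(\tup x^n))$ is
eventually constant for each $f\in S$ with $f(\tup x)\in A$. For consecutive
terms $n,n'$ of this subsequence, $\gamma(f(\tup x^n),f(\tup x^{n'}))$ is
eventually equal to $\rho_1(f(\tup x))$. Dominated convergence gives
$\sum_f\omega(f)\rho_1(f(\tup x))\le0$.
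\end{proof}

\section{The Galois Connection}

Section~\ref{sub:prelim} shows that the Galois-closed sets are clones, and
Section~\ref{sub:main} proves the converse. In both, $D$ is countable and $h$ is
a fixed gauge. Section~\ref{sub:all} deals with arbitrary domains, and
Section~\ref{sub:cons} with finite domains, oligomorphic languages, and
complexity.

\subsection{Preliminaries}\label{sub:prelim}

Let $\gamma\in\wrel_h$, and let $a\in\ell^1_h$ be negative at only finitely many
tuples, all in $\Feas(\gamma)$. Then
$\inn a\gamma=\sum_{a(\tup y)\ne0}a(\tup y)\gamma(\tup y)$ is well defined in
$\rr$. By monotone convergence,
\begin{equation}\label{eq:trunc}
\inn a\gamma=\sup_{n\ge n_0}\inn a{\min(\gamma,n)}\,,
\end{equation}
where $n_0$ bounds $\gamma$ on the tuples at which $a$ is negative. Note that
$\min(\gamma,n)\in\ell^\infty_h$. The marginal $\omega_X$ of a weighting can be
negative only at the columns of $X$, and~\eqref{eq:improve} says that
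$\inn{\omega_X}\gamma\le0$.

A compact set of operations has a finite image under $f\mapsto f(X)$, so random
operations have finitely supported marginals. For
$\omega=\omega^+-\sum_i\lambda_ie_i$, the definition of superposition gives
\begin{align}
\omega[\sigma_1,\dots,\sigma_k]
&=\omega^+[\sigma_1,\dots,\sigma_k]-\sum_i\lambda_i\sigma_i\,,\label{eq:neg}\\
\omega[\sigma_1,\dots,\sigma_k]_X
&=\sum_{Y=(\tup y_1,\dots,\tup y_k)}\Big(\prod_i(\sigma_i)_X(\tup y_i)\Big)\,\omega_Y\,.
\label{eq:marg}
\end{align}
The sum in~\eqref{eq:marg} is a finite convex combination. In particular, proper
superpositions stay in $\wops_h$.

The next lemma and its proof are adapted from~\cite{CCCJZ,FZ}.

\begin{lemma}\label{lem:sum}
Let $\Omega$ be a weighted clone, let $\omega_1,\dots,\omega_n\in\Omega$ have
arities $k_1,\dots,k_n$, and let $\sigma_{j,i}$ be random operations from
$\supp(\Omega)$ of a common arity. If
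$\sum_j\omega_j[\sigma_{j,1},\dots,\sigma_{j,k_j}]$ is a weighting, then it
belongs to $\Omega$.
\end{lemma}

\begin{proof}
Put $t_j=k_1+\dots+k_{j-1}$. Superposition with projections is always proper, so
$\theta=\sum_j\omega_j[e_{t_j+1},\dots,e_{t_j+k_j}]$, of arity $\sum_jk_j$, lies
in $\Omega$. The given sum is the single superposition
$\theta[\sigma_{1,1},\dots,\sigma_{n,k_n}]$.
\end{proof}

\begin{lemma}\label{lem:imp}
For every $\Omega\subseteq\wops_h$, the set $\Imp_h(\Omega)$ is a weighted
relational clone.
\end{lemma}

\begin{proof}
Only minimisation and limits need an argument. Fix $\omega\in\Omega$. Suppose that
$\gamma'\in\wrel_h$ arises by minimisation from $\gamma\in\Imp_h(\Omega)$, and let
$X'\in\Feas(\gamma')^k$ and $\varepsilon>0$. Extend its columns to the columns of
a matrix $X$ with $\gamma(\tup x_i)\le\gamma'(\tup x_i')+\varepsilon$. Then
\[
\int\gamma'(f(X'))\,d\omega^+\le\int\gamma(f(X))\,d\omega^+
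\le\sum_i\lambda_i(\gamma'(\tup x_i')+\varepsilon)\,,
\]
and we let $\varepsilon\to0$.

Suppose that $\gamma_n\to\gamma$ with $\gamma_n\in\Imp_h(\Omega)$ and
$\gamma_n\ge-Ch$. If $X\in\Feas(\gamma)^k$, then $X\in\Feas(\gamma_n)^k$ for large
$n$. As $h(f(X))$ is $\omega^+$-integrable, Fatou's lemma yields
\[
\int\gamma(f(X))\,d\omega^+\le\liminf_n\int\gamma_n(f(X))\,d\omega^+
\le\sum_i\lambda_i\gamma(\tup x_i)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:wpol}
For every $\Gamma\subseteq\wrel_h$, the set $\wPol_h(\Gamma)$ is a weighted clone.
\end{lemma}

\begin{proof}
It is a convex cone in each arity, and it is topologically closed
by~\eqref{eq:trunc}. Let $\gamma\in\Gamma$, and let $X$ have its columns in
$\Feas(\gamma)$. If $g\in\supp(\omega)$ for some $\omega\in\wPol_h(\Gamma)$ of the
matching arity, then $g(X)\in\Feas(\gamma)$. Otherwise the open set
$\{f\mid f(X)=g(X)\}$ would have positive $\omega^+$-measure and the integral
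in~\eqref{eq:improve} would be infinite. Consequently, for random operations
$\sigma_i$ from $\supp(\wPol_h(\Gamma))$, every $Y$ that contributes
to~\eqref{eq:marg} has its columns in $\Feas(\gamma)$. So a proper superposition
of a member of $\wPol_h(\Gamma)$ with the $\sigma_i$ improves $\gamma$.
\end{proof}

\subsection{Main Proofs}\label{sub:main}

We begin with part (1) of Theorem~\ref{thm:main}. In the next three lemmas,
$\Gamma\subseteq\wrel_h$ is a weighted relational clone. For $X\in(D^m)^k$, let
$P_X$ be the set of probability vectors $\nu\in\ell^1_h(D^m)$ such that
\[
\inn\nu\gamma\le\avg_X\gamma\qquad\text{for all $m$-ary }\gamma\in\Gamma\,.
\]
This set is convex, contains the uniform distribution on the columns of $X$, and
is norm-closed by~\eqref{eq:trunc}. We first prove a duality between $P_X$ and
$\Gamma$. We then show that the marginals of fractional polymorphisms are dense
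in $P_X$.

We use the Krein--\v{S}mulian theorem~\cite[Theorem~V.12.1]{Conway}: a convex
subset of the dual of a Banach space is weak$^*$-closed if its intersection with
every closed ball about the origin is weak$^*$-closed.

\begin{lemma}\label{lem:dual}
Let $\varphi\in\ell^\infty_h(D^m)$ and $t\in\R$ satisfy $\inn\nu\varphi\le t$ for
all $\nu\in P_X$. Then there is $\gamma\in\Gamma$ with $\gamma\ge\varphi$ and
$\avg_X\gamma\le t$.
\end{lemma}

\begin{proof}
Consider the convex cone
\[
Q=\{\psi\in\ell^\infty_h(D^m)\mid\psi\le\gamma\text{ for some }\gamma\in\Gamma
\text{ with }\avg_X\gamma\le0\}\,.
\]
We claim that $Q$ is weak$^*$-closed. Balls are weak$^*$-metrisable because
$\ell^1_h$ is separable. So it suffices to consider a sequence $\psi_n\in Q$ with
$|\psi_n|\le Ch$ that converges weak$^*$, and hence pointwise, to $\psi$. The
witnesses $\gamma_n\ge\psi_n$ lie in the compact metrisable space
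$\prod_{\tup y}[-Ch(\tup y),\infty]$. A subsequence converges pointwise to some
$\gamma$, which belongs to $\Gamma$ by Definition~\ref{def:wrelclone}. We have
$\gamma\ge\psi$ and $\avg_X\gamma\le0$, which proves the claim.

By shifting, it is enough to show that $\varphi-t\in Q$. If not, the Hahn--Banach
theorem gives $\nu\in\ell^1_h$ with $\inn\nu{\varphi-t}>0$ and $\inn\nu\psi\le0$
for all $\psi\in Q$. As $Q$ contains all non-positive members of $\ell^\infty_h$,
we have $\nu\ge0$, and we may rescale $\nu$ to a probability vector. If
$\gamma\in\Gamma$ and $\avg_X\gamma$ is finite, then
$\min(\gamma-\avg_X\gamma,n)\in Q$ for all $n$. By~\eqref{eq:trunc},
$\inn\nu\gamma\le\avg_X\gamma$. Thus $\nu\in P_X$, which contradicts
$\inn\nu\varphi>t$.
\end{proof}

Let $\pi:\ell^1_h(D^{m+1})\to\ell^1_h(D^m)$ be summation over the last coordinate.
This operator has norm at most $1$.

\begin{lemma}\label{lem:dense}
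If $X'$ is obtained from $X$ by appending a row, then $\pi(P_{X'})$ is a
norm-dense subset of $P_X$.
\end{lemma}

\begin{proof}
The inclusion holds because $\Gamma$ is closed under adding a dummy variable.
Suppose that $\nu\in P_X$ is not in the closure of the convex set $\pi(P_{X'})$.
Then there are $\varphi\in\ell^\infty_h(D^m)$ and $t$ with
$\inn{\pi\nu'}\varphi\le t<\inn\nu\varphi$ for all $\nu'\in P_{X'}$. Apply
Lemma~\ref{lem:dual} to $X'$ and the function $(\tup x,y)\mapsto\varphi(\tup x)$.
We obtain $\gamma'\in\Gamma$ with $\gamma'(\tup x,y)\ge\varphi(\tup x)$ and
$\avg_{X'}\gamma'\le t$. Put $\gamma(\tup x)=\inf_y\gamma'(\tup x,y)$. Since
$\gamma\ge\varphi$, it lies in $\wrel_h$ and hence in $\Gamma$. Now
$\inn\nu\varphi\le\inn\nu\gamma\le\avg_X\gamma\le\avg_{X'}\gamma'\le t$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:global}
For every $\nu\in P_X$ and $\varepsilon>0$ there is a fractional polymorphism
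$\sigma$ of $\Gamma$, with all marginals in $\ell^1_h$, such that
$\|\sigma_X-\nu\|\le\varepsilon$.
\end{lemma}

\begin{proof}
Extend the list $\tup r_1,\dots,\tup r_m$ of rows of $X$ to an infinite sequence
$\tup r_1,\tup r_2,\dots$ in which every element of $D^k$ occurs. For $n\ge m$,
let $X_n$ be the matrix formed by the first $n$ rows. Put $\nu_m=\nu$, and use
Lemma~\ref{lem:dense} to choose $\nu_{n+1}\in P_{X_{n+1}}$ with
$\|\pi\nu_{n+1}-\nu_n\|\le2^{-n}\varepsilon$. For fixed $n$, the vectors
$\pi^{j-n}\nu_j$ with $j\ge n$ form a Cauchy sequence in the closed set
$P_{X_n}$. Their limits $\tau_n\in P_{X_n}$ satisfy $\pi\tau_{n+1}=\tau_n$ and
$\|\tau_m-\nu\|\le\varepsilon$.

By Kolmogorov's extension theorem, there is a random sequence $Y_1,Y_2,\dots$ in
$D$ such that $(Y_1,\dots,Y_n)$ has distribution $\tau_n$ for all $n\ge m$. If
$\tup r_i=\tup r_j$ with $i,j\le n$, then the $n$-ary relation $\phi_=(y_i,y_j)$
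has average $0$ on $X_n$, so $Y_i=Y_j$ almost surely. Hence $f(\tup r_i)=Y_i$
almost surely defines an operation $f$. Let $\sigma$ be its distribution. Then
$\sigma_X=\tau_m$, and all marginals of $\sigma$ lie in $\ell^1_h$.

Finally, let $\gamma\in\Gamma$ and let $U\in\Feas(\gamma)^k$ have rows
$\tup r_{i_1},\dots,\tup r_{i_p}$. For large $n$, the $n$-ary weighted relation
$\gamma(y_{i_1},\dots,y_{i_p})$ belongs to $\Gamma$. As $\tau_n\in P_{X_n}$, we get
$\inn{\sigma_U}\gamma\le\avg_U\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
Let $\Gamma'=\wRelClone_h(\Gamma)$. Lemma~\ref{lem:imp} gives
$\Gamma'\subseteq\Imp_h(\wPol_h(\Gamma))$. Conversely, let $\rho\in\wrel_h$ be
improved by all fractional polymorphisms of $\Gamma$ with marginals in
$\ell^1_h$. These include the fractional polymorphisms of $\Gamma'$ given by
Lemma~\ref{lem:global}. We show that $\rho\in\Gamma'$.

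If $\Feas(\rho)$ is empty, then $\rho$ is obtained from $\phi_\emptyset$.
Otherwise list $\Feas(\rho)$ as $\tup x_1,\tup x_2,\dots$, with repetitions if
necessary. Fix $k$ and put $X=(\tup x_1,\dots,\tup x_k)$. Choose
$n_k\ge\max(k,\rho(\tup x_1),\dots,\rho(\tup x_k))$ and let
$\varphi=\min(\rho,n_k)$. Each $\sigma$ from Lemma~\ref{lem:global} satisfies
$\inn{\sigma_X}\varphi\le\avg_X\rho$. By density, $\inn\nu\varphi\le\avg_X\rho$ for
all $\nu\in P_X$, where $P_X$ is taken with respect to $\Gamma'$.
Lemma~\ref{lem:dual} provides $\gamma_k\in\Gamma'$ with
\[
\gamma_k\ge\min(\rho,n_k)\qquad\text{and}\qquad\avg_X\gamma_k\le\avg_X\rho\,.
\]
Together these force $\gamma_k(\tup x_i)=\rho(\tup x_i)$ for $i\le k$. Outside
$\Feas(\rho)$ we have $\gamma_k\ge k$. Thus $\gamma_k\to\rho$ pointwise, with the
common lower bound $\min(\rho,0)\ge-Ch$. Hence $\rho\in\Gamma'$.
\end{proof}

We turn to part (2). Fix a weighted clone $\Omega$ and a matrix
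$Z=(\tup z_1,\dots,\tup z_k)\in(D^m)^k$. Let $\Omega^{(k)}$ be the set of $k$-ary
members of $\Omega$, which contains the zero weighting. Define
\begin{align*}
Z_0&=\{\tup z_1,\dots,\tup z_k\}\,,\\
F&=Z_0\cup\{\tup y\in D^m\mid\theta_Z(\tup y)>0\text{ for some }\theta\in\Omega^{(k)}\}\,,\\
\mathcal A&=\{\omega_Y\mid\ell\ge1,\ \omega\in\Omega^{(\ell)},\ Y\in F^\ell\}\,.
\end{align*}
The next lemma says that a combination of members of $\mathcal A$ that looks like
the marginal of a weighting is a limit of marginals of members of $\Omega$. The
idea is to start with a stock of positive mass. The negative mass of a
superposition is paid from this stock, and its positive mass replenishes it.

\begin{lemma}\label{lem:lift}
Let $a$ be a finite non-negative combination of members of $\mathcal A$.
\begin{enumerate}
\item The function $a$ vanishes outside $F$.
\item If $a\ge0$ outside $Z_0$, then there are
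$\theta^0,\theta^1,\ldots\in\Omega^{(k)}$ with $\theta^N_Z=\theta^0_Z+Na$ for all $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Omega$ is closed under scaling, we can write $a=\sum_j(\omega_j)_{Y_j}$ with
$\omega_j=\omega_j^+-\sum_i\lambda_{j,i}e_i\in\Omega$ and
$Y_j=(\tup y_{j,1},\dots,\tup y_{j,k_j})\in F^{k_j}$. Let
$L=\sum_{j,i}\lambda_{j,i}$, and let $S$ be the finite set of those
$\tup y_{j,i}$ that are not in $Z_0$. Call $\theta\in\Omega^{(k)}$ \emph{rich} if
$\theta_Z(\tup y)>L$ for all $\tup y\in S$. Marginals at $Z$ are non-negative
outside $Z_0$, so a rich weighting exists by the definition of $F$, addition, and
scaling.

We claim that for every rich $\theta$ there is $\theta'\in\Omega^{(k)}$ with
$\theta'_Z=\theta_Z+a$. For $\tup y\in S$, the set $\{f\mid f(Z)=\tup y\}$ contains
no projection and has $\theta$-measure greater than $L$. Finite Borel measures on
Polish spaces are inner regular, so this set has a compact subset
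$K_{\tup y}\subseteq\supp(\theta)$ with $\theta(K_{\tup y})>L$. Let
$\sigma_{\tup y}$ be the restriction of $\theta$ to $K_{\tup y}$, normalised to
mass $1$. For $\tup y\in Z_0$, let $\sigma_{\tup y}$ be a projection $e_i$ with
$\tup z_i=\tup y$. In both cases $\sigma_{\tup y}$ is a random operation from
$\supp(\Omega)$ whose marginal at $Z$ is the point mass at $\tup y$. Put
\[
\theta'=\theta+\sum_j\omega_j[\sigma_{\tup y_{j,1}},\dots,\sigma_{\tup y_{j,k_j}}]\,.
\]
By~\eqref{eq:marg}, $\theta'_Z=\theta_Z+a$. Outside the projections,
\eqref{eq:neg} gives $\theta'\ge\theta-L\sum_{\tup y\in S}\sigma_{\tup y}$. The
right-hand side is non-negative there, because the sets $K_{\tup y}$ are disjoint
and $\theta(K_{\tup y})>L$. So $\theta'$ is a weighting, and it lies in $\Omega$ by
Lemma~\ref{lem:sum}. This proves the claim.

Both $\theta_Z$ and $\theta'_Z$ vanish outside $F$, which gives (1). Under the
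hypothesis of (2), $\theta'$ is again rich, and we iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
Lemma~\ref{lem:wpol} gives $\wClone_h(\Omega)\subseteq\wPol_h(\Imp_h(\Omega))$.
For the converse we may assume that $\Omega$ is a weighted clone. Given a $k$-ary
$\mu\in\wops_h\setminus\Omega$, we construct $\gamma\in\Imp_h(\Omega)$ that $\mu$
does not improve.

The convex cone $\Omega^{(k)}$ is closed in $\wops_h$, so some continuous linear
functional is positive at $\mu$ and non-positive on $\Omega^{(k)}$. Such a
functional is a finite sum of maps $\omega\mapsto\inn{\omega_X}{\varphi}$. By
stacking the matrices $X$, we obtain a single $Z\in(D^m)^k$ and
$\varphi\in\ell^\infty_h(D^m)$ with
\[
\inn{\mu_Z}\varphi>0\qquad\text{and}\qquad
\inn{\theta_Z}\varphi\le0\quad\text{for all }\theta\in\Omega^{(k)}\,.
\]
Define $Z_0$, $F$, and $\mathcal A$ as above. Dividing by $N$ in
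Lemma~\ref{lem:lift}\,(2) and letting $N\to\infty$, we get:
\begin{itemize}
\item[$(*)$] if a finite non-negative combination $a$ of members of $\mathcal A$
is non-negative outside $Z_0$, then $\inn a\varphi\le0$.
\end{itemize}

Let $H$ be the convex set of functions $\varphi+u$, where $u:D^m\to[0,\infty)$ has
finite support and vanishes on $Z_0$. We claim that for every finite non-empty
$B\subseteq\mathcal A$ and $\varepsilon>0$ there is $\eta_{B,\varepsilon}\in H$
with $\inn a{\eta_{B,\varepsilon}}<\varepsilon$ for all $a\in B$. Otherwise the
convex set $\{(\inn a\eta)_{a\in B}\mid\eta\in H\}$ misses
$(-\infty,\varepsilon)^B$. Separation in $\R^B$ then gives $c_a\ge0$, not all
zero, such that $a^*=\sum_{a\in B}c_aa$ satisfies
\[
\inn{a^*}{\varphi+u}\ \ge\ \varepsilon\sum_{a\in B}c_a\ >\ 0
\]
for all admissible $u$. Taking $u=0$ gives $\inn{a^*}\varphi>0$. Taking $u$ large
at a single tuple shows that $a^*\ge0$ outside $Z_0$. This contradicts $(*)$.

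Direct the pairs $(B,\varepsilon)$ by increasing $B$ and decreasing
$\varepsilon$. In the compact space $\prod_{\tup y}[\varphi(\tup y),\infty]$, a
subnet of $(\eta_{B,\varepsilon})$ converges to some $\eta$. We have
$\eta\ge\varphi$, with equality on $Z_0$. Suppose that $a\in\mathcal A$ and that
$\eta$ is finite at the finitely many tuples where $a$ is negative. All other
terms of $\inn a{\eta_{B,\varepsilon}-\varphi}$ are non-negative. Passing to the
limit in finite partial sums therefore gives $\inn a\eta\le0$.

Apply this first to $a=\theta_Z$ with $\theta\in\Omega^{(k)}$, which is negative
only on $Z_0$. By the definition of $F$, it follows that $\eta$ is finite on $F$.
Every $a\in\mathcal A$ is negative only on $F$, so $\inn a\eta\le0$ now follows
for all $a\in\mathcal A$.

Let $\gamma$ equal $\eta$ on $F$ and $\infty$ elsewhere. Then
$\gamma\ge\varphi$, so $\gamma\in\wrel_h$, and $\Feas(\gamma)=F$. By
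Lemma~\ref{lem:lift}\,(1), $\inn a\gamma=\inn a\eta\le0$ for all
$a\in\mathcal A$. This says precisely that $\gamma\in\Imp_h(\Omega)$. Finally,
$Z\in F^k$, we have $\gamma=\varphi$ on $Z_0$, and $\mu_Z\ge0$ outside $Z_0$. Hence
$\inn{\mu_Z}\gamma\ge\inn{\mu_Z}\varphi>0$, and $\mu$ does not improve $\gamma$.
\end{proof}

\subsection{Arbitrary Domains}\label{sub:all}

\begin{proof}[Proof of Theorem~\ref{thm:all}\,(1)]
For a finitely supported weighting, \eqref{eq:improve} is an inequality between
finite sums, and it makes sense for weighted relations of any arity. It survives
limits of nets because addition is continuous on $\rr$. It survives the basic
constructions as in Lemma~\ref{lem:imp}. Thus
$\wRelClone^\infty(\Gamma)\subseteq\Imp(\wPol_\fin(\Gamma))$.

Conversely, let $\rho\in\Imp(\wPol_\fin(\Gamma))$. We may assume that
$\Feas(\rho)\ne\emptyset$. Fix $X\in\Feas(\rho)^k$ and
$n\ge\max_i\rho(\tup x_i)$. A weighted relation with variable set $V=D^k$ is a
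function on $\ops^{(k)}$. Consider the convex cone
\[
Q=\Big\{\psi:\ops^{(k)}\to\R\ \Big|\ \psi\le\gamma\text{ for some }
\gamma\in\Cl^\infty(\Gamma)\text{ with }\sum_i\gamma(e_i)\le0\Big\}\,.
\]
It is closed in the product topology. Indeed, if $\psi_\alpha\to\psi$, then a
subnet of the witnesses converges pointwise in $[-\infty,\infty]$. Its limit is at
least $\psi$, so it is $\rr$-valued and is a witness for $\psi$.

We claim that $\psi(f)=\min(\rho(f(X)),n)-\avg_X\rho$ belongs to $Q$. Continuous
functionals on a product of lines are finitely supported. So if the claim fails,
there is a finitely supported $\nu$ with $\inn\nu\psi>0$ that is non-positive on
$Q$. As in Lemma~\ref{lem:dual}, we may take $\nu$ to be a probability vector. For
$\delta\in\Gamma$ and $U\in\Feas(\delta)^k$, the function
$f\mapsto\delta(f(U))-\avg_U\delta$ lies in $\Cl^\infty(\Gamma)$, and its
truncations from above lie in $Q$. Hence $\nu$ is a fractional polymorphism of
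$\Gamma$. It does not improve $\rho$, since $\inn\nu\psi>0$. This contradiction
proves the claim.

Let $\gamma$ be a witness for $\psi\in Q$, and put
\[
\rho_{X,n}(\tup y)=\avg_X\rho+\inf\{\gamma(f)\mid f(X)=\tup y\}\ \ge\ \min(\rho(\tup y),n)\,.
\]
This function arises from $\gamma$ by adding equality constraints, minimising, and
shifting, so it lies in $\wRelClone^\infty(\Gamma)$. Taking $f=e_i$ shows that
$\avg_X\rho_{X,n}\le\avg_X\rho$. Therefore $\rho_{X,n}=\rho$ on the columns of
$X$. Let $X$ list larger and larger finite subsets of $\Feas(\rho)$ and let
$n\to\infty$. The resulting net converges pointwise to $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}\,(2)]
Let random operations be finitely supported. Superposition with them is a finite
convex combination of ordinary superpositions. The proof of Lemma~\ref{lem:sum},
applied to point masses, shows that a weighted clone in $\wops_\fin$ is closed
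under every proper sum of ordinary superpositions. So Lemma~\ref{lem:sum} holds
for random operations too.

Now replace $\ell^1_h$ by the finitely supported functions, $\ell^\infty_h$ by all
real functions, $\wrel_h$ by all weighted relations, and the topological support
by the set of atoms. Every pairing becomes a finite sum. In
Lemma~\ref{lem:lift}, take for $K_{\tup y}$ the finite set of atoms $f$ of
$\theta$ with $f(Z)=\tup y$. With these changes, the proofs of
Lemmas~\ref{lem:wpol} and~\ref{lem:lift} and of Theorem~\ref{thm:main}\,(2) apply
word for word. They make no other use of the countability of $D$.
\end{proof}

\subsection{Consequences}\label{sub:cons}

We first check that Theorem~\ref{thm:main} contains Theorem~\ref{thm:FZ}.

\begin{lemma}
For finite $D$, Definitions~\ref{def:wrelclone} and~\ref{def:wclone} agree with
those of~\cite{FZ}.
\end{lemma}

\begin{proof}
Our topology on weightings is the Euclidean one, because a matrix listing all of
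$D^k$ determines a $k$-ary operation. Random operations add nothing, by the first
paragraph of the preceding proof. So the two notions of weighted clone agree.

A clone as in Definition~\ref{def:wrelclone} is closed under Euclidean limits, and
also under $\Opt$, since $n(\gamma-\min\gamma)\to\Opt(\gamma)$ when
$\Feas(\gamma)\ne\emptyset$. Conversely, let $\Gamma$ be a clone in the sense
of~\cite{FZ}, and let $\gamma_n\in\Gamma$ converge pointwise to $\gamma$. We may
assume that $T=\Feas(\gamma)$ is non-empty and that all $\gamma_n$ have the same
feasibility relation $F\supseteq T$. If $F=T$, then $\gamma\in\Gamma$. Otherwise
$M_n=\max_F\gamma_n\to\infty$, and a subsequence of $\gamma_n/M_n$ converges in
$\R^F$ to some $\delta\in\Gamma$. It is non-negative, vanishes on $T$, and has
maximum $1$ on $F$. So $T\subseteq\Opt(\delta)\subsetneq F$. Replace $\gamma_n$ by
$\gamma_n+\Opt(\delta)$ and use induction on $|F|$.
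\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oligo}]
Automorphisms and their inverses are unary fractional polymorphisms. So every
weighted relation in question is $\Aut(\Gamma)$-invariant and takes finitely many
values, and we may use $h\equiv1$. In each arity, the invariant weighted relations
form a finite power of $\rr$. There, addition and minimisation are continuous and
convergent sequences are uniformly bounded below.

The set $E$ of all $a\delta+b$ as in the statement is closed under minimisation,
positive rational scaling, and rational shifting. It is also closed under
addition, as we can clear denominators and repeat gadgets. By continuity, its
closure $\overline E$ is closed under addition and minimisation. Real scaling,
including scaling by $0$, is a limit of positive rational scalings, and real
shifting is a limit of rational shifting. Hence
$\overline E=\wRelClone_h(\Gamma)$, and Theorem~\ref{thm:main}\,(1) applies.
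\end{proof}

As in~\cite{FZ}, limits preserve complexity up to an additive error.

\begin{corollary}
Let $\Gamma$ be finite and oligomorphic, and let $\Delta$ be a finite set of
real-valued weighted relations improved by all fractional polymorphisms of
$\Gamma$. For each $\varepsilon>0$ there is a polynomial-time algorithm that maps
an instance $I$ of $\VCSP(\Gamma\cup\Delta)$ with $q$ constraints to an instance
$I'$ of $\VCSP(\Gamma)$ and rationals $a>0$ and $b$, such that either both
instances are infeasible or $|\opt(I)-a\opt(I')-b|\le\varepsilon q$.
\end{corollary}

\begin{proof}
There are finitely many orbits in each arity. So by Corollary~\ref{cor:oligo},
each member of $\Delta$ is uniformly within $\varepsilon$ of a fixed member of
$E$. Substitute the corresponding gadgets, clear the fixed denominators by
repeating constraints, and eliminate $\phi_=$ by identifying variables.
\end{proof}

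We do not know whether the fractional polymorphisms of a finite oligomorphic
language determine the complexity of solving its VCSP exactly.
Theorem~\ref{thm:counter}\,(3) shows that this cannot be proved by
pp-expressibility alone.

\end{document}
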